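\documentclass[aps,jmp,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Classical and Quantum Monodromy in All Orthogonal Separations of the
Isotropic $N$-Dimensional Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every orthogonal coordinate system that separates the isotropic harmonic oscillator gives a
Liouville integrable system and a set of commuting operators. One of them, from prolate
spheroidal coordinates in dimension 3, is known to have monodromy at large energies.
We determine the monodromy of all of them, in every dimension $N$ and at every energy.
The monodromy groups are free abelian, of rank up to $\lfloor (N-1)/2\rfloor$. Their generators,
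and the exact energies at which these appear, can be read off from the forest that labels the
coordinates. We also find the homotopy type of the set of regular values. Finally we prove
Bohr--Sommerfeld rules with error $O(\hbar^2)$, which show that the joint quantum spectrum has
the same monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of the isotropic harmonic oscillator are highly degenerate. To tell the states
of a level apart in dimension $N$, one completes the Hamilton operator to a set of $N$ commuting
operators. Near a regular value of the corresponding classical integrals their joint spectrum
looks like a piece of $\Z^N$. The pieces need not fit together to one lattice, and when they do
not there are no global smooth quantum numbers. This is quantum monodromy \cite{CD88,VN99}, the
counterpart of Duistermaat's obstruction to global action-angle variables \cite{D80}.

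The oscillator separates in many coordinate systems, and each supplies its own commuting set.
Chiscop, Dullin, Efstathiou and Waalkens \cite{CDEW} showed that for $N=3$ and prolate spheroidal
coordinates with foci at distance $a$ from the centre there is monodromy when
$E>\frac12\omega^2a^2$. Similar results hold for the Kepler problem \cite{DW18} and the free
particle \cite{DDN}. Nguyen, Dawson and Dullin \cite{NDD} analysed all orthogonal separations of
the geodesic flow on $S^3$, and Dawson and Dullin \cite{DD} their quantizations. There, too,
prolate coordinates give monodromy. These studies, like those of ellipsoids with equal semi-axes
\cite{DDB,DaD}, treat three degrees of freedom and one type of coordinates at a time.

In arbitrary dimension the separating coordinates were classified by Kalnins and Miller
\cite{KM}. Their integrals come from the Gaudin model \cite{KKM,HW} and are related to Moser's rank
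two perturbations of a symmetric matrix \cite{Moser}. Dullin and Han{\ss}mann \cite{DH} studied
the reduction, the critical values and the actions of the closely related degenerate Neumann
system in any dimension, and noted the special role of $O(2)$ symmetries for monodromy.

Here we solve the monodromy problem for all orthogonal separations of the oscillator. Such a
separation is labelled by a forest whose leaves are coordinate axes and coordinate planes. Some
planes occupy a position that we call \emph{inner}, and each inner plane $c$ has an explicit
weight $\delta_c\ge0$. We prove that \emph{there is monodromy at energy $E$, classically and
quantum mechanically, if and only if $E>\frac12\omega^2\delta_c$ for some inner plane $c$}.
Otherwise all components of the set of regular values of energy $E$ are contractible. More
precisely, Theorem~\ref{thm:cl} gives all components, their homotopy types and their monodromy
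groups, and Theorem~\ref{thm:qu} describes the joint spectrum. The result of \cite{CDEW} is the
case of one axis and one plane, with $\delta_c=a^2$.

Section~\ref{sec:sep} describes the coordinates and the integrals. In Sec.~\ref{sec:bif} we find
the regular values and the classical monodromy. Section~\ref{sec:qu} treats the joint spectrum,
and Sec.~\ref{sec:dis} contains further remarks.

\section{Classical separation in orthogonal coordinates}
\label{sec:sep}

The Hamiltonian on $T^*\R^N$ is $H=\frac12|p|^2+\frac12\omega^2|x|^2$. We set $\omega=1$.
Rescaling $p$ shows that the classical results for general $\omega$ follow on replacing $E$ by
$E/\omega^2$. The functions $A_i=\frac12(p_i^2+x_i^2)$ and $L_{ij}=x_ip_j-x_jp_i$ are constants
of motion.

\subsection{The coordinate systems}

Divide the Cartesian coordinates into groups of one, called \emph{axes}, and groups of two,
called \emph{planes}. Take these as the leaves of a forest of rooted trees. The other vertices,
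which include the roots, are called \emph{nodes}. For a vertex $c$ let $x_c,p_c\in\R^{d_c}$
collect the coordinates and momenta below $c$. A root has at least one child. Any other node $v$
has at least two children and $d_v\ge3$. The children $c_1,\dots,c_k$ of a node $v$ carry real
numbers $e_1<\dots<e_k$, also written $e_c$. We put
\[
 \epsilon=\begin{cases}1&\text{if $v$ is a root,}\\0&\text{otherwise,}\end{cases}
 \qquad k'=k-1+\epsilon,\qquad e_{k+1}=\infty,\qquad \Pi(\lambda)=\prod_c(\lambda-e_c).
\]
When one node $v$ is under discussion we often drop the index $v$, and $c$ runs over its children.

The coordinates of the forest are the polar angle $\varphi_c$ in each plane and, for each node,
the $k'$ numbers $u_j\in[e_j,e_{j+1}]$ defined by
\begin{equation}\label{eq:u}
 \sum_c\frac{|x_c|^2}{\lambda-e_c}-\epsilon=\alpha_v\frac{\prod_{j}(\lambda-u_j)}{\Pi(\lambda)},
 \qquad\text{so that}\qquad |x_c|^2=\alpha_v\frac{\prod_j(e_c-u_j)}{\Pi'(e_c)} .
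\end{equation}
Here $\alpha_v=-1$ for a root and $\alpha_v=|x_v|^2$ otherwise.

Up to $O(N)$ and reparametrization of the individual coordinates, no other orthogonal coordinates
separate $H$. To see this we use the classification \cite{KM}, see also \cite{RMV}. It says that
every orthogonal separable system on $\R^N$ is a product of systems on mutually orthogonal
subspaces. Each factor is either the system of one tree, centred at some point $x_0$, or a system
of parabolic type in dimension at least 2. The coordinates of a factor diagonalize a tensor
$\Theta=D+bx^T+xb^T+\mu\,xx^T$ with constant symmetric $D$, where $(\mu,b)=(1,-x_0)$ in the first
case and $\mu=0$, $b\neq0$ in the second. Hence they diagonalize the Killing tensor
$K=(\operatorname{tr}\Theta)\,\mathrm{Id}-\Theta$, and a potential $V$ separates only if
$\ud(K\,\ud V)=0$ \cite{RMV}. For $V=\frac12|x|^2$ we have
\[
 Kx=(\operatorname{tr}D)x-Dx+(b\cdot x)x-|x|^2b,\qquad
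 \ud(K\,\ud V)=3\,(b\cdot\ud x)\wedge(x\cdot\ud x).
\]
So $b=0$ in every factor of dimension at least 2. In dimension 1 the centre is irrelevant.

\subsection{Integrals and separated momenta}

Let $X_c=(x_c,p_c)$, a $d_c\times2$ matrix, and let $G_c=X_c^TX_c$. Then $\Lambda_c=\det G_c$ is
the sum of the $L_{ij}^2$ with $i<j$ below $c$. For an axis $\Lambda_c=0$. For a plane
$\Lambda_c=\ell_c^2$, where $\ell_c=\det X_c$ is the angular momentum. For a node define
\begin{equation}\label{eq:W}
 M(\lambda)=\sum_c\frac{G_c}{\lambda-e_c}-\epsilon\,\mathrm{Id},\qquad
 W(\lambda)=-\det M(\lambda)
 =-\epsilon+\sum_c\Big(\frac{f_c}{\lambda-e_c}-\frac{\Lambda_c}{(\lambda-e_c)^2}\Big).
\end{equation}
The last equation defines the functions $f_c$. With $s_i=1/(\lambda-e_c)$ for $i$ below $c$, the
Cauchy--Binet formula gives
\begin{equation}\label{eq:W2}
 W=-\epsilon+2\epsilon\sum_is_iA_i-\sum_{i<j}s_is_jL_{ij}^2,\qquad
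 f_c=2\epsilon\sum_{i\in c}A_i-\sum_{c'\ne c}\ \sum_{i\in c,\,j\in c'}\frac{L_{ij}^2}{e_c-e_{c'}} .
\end{equation}
If $v$ is not a root then $W=-\Lambda_v\lambda^{-2}+O(\lambda^{-3})$. This determines $f_{c_1}$
and $f_{c_k}$ from $\Lambda_v$ and the other coefficients of $W$.

The energy momentum map $F:T^*\R^N\to\R^N$ has the following components: $\ell_c$ for each plane,
$f_{c_1},\dots,f_{c_k}$ for each root, and $\Lambda_v,f_{c_2},\dots,f_{c_{k-1}}$ for each other
node. As in \cite{CDEW}, a cyclic angle contributes its momentum and not the square. There are
$N$ components because
\begin{equation}\label{eq:count}
 \sum_vk'_v=\#\text{axes}+\#\text{planes}.
\end{equation}
They Poisson commute \cite{KKM,HW}, as also follows from the commutativity of the operators in
Sec.~\ref{sec:eig}. The sum of the $f_c$ over all children of roots is $2H$, so $F$ is proper. The
coefficients of every $W_v$ are polynomials in $F$. Thus $W_v$ is defined for each $f\in\R^N$.

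For a vertex $c$ that is not a root put
$\theta_c=p_c\cdot\ud x_c-\frac12(x_c\cdot p_c)\,\ud\log|x_c|^2$. This is $0$ for an axis and
$\ell_c\,\ud\varphi_c$ for a plane. By \eqref{eq:u},
$\ud\log|x_c|^2=\ud\log|\alpha_v|+\sum_j\ud u_j/(u_j-e_c)$. Hence
$\sum_c\theta_c+\frac12\sum_jM_{12}(u_j)\,\ud u_j$ equals $p_v\cdot\ud x_v$ for a root and
$\theta_v$ for any other node. Since $M_{11}(u_j)=0$, we obtain the separation of variables
\begin{equation}\label{eq:pdx}
 p\cdot\ud x=\sum_{v,j}\tfrac12M_{v,12}(u_{v,j})\,\ud u_{v,j}
 +\sum_{\text{planes}}\ell_c\,\ud\varphi_c,\qquad M_{12}(u_j)^2=W(u_j).
\end{equation}

\section{Bifurcation diagram and monodromy}
\label{sec:bif}

Let $B$ be the set of regular values in the image of $F$, and $B_E$ the part with energy $E$. The
differentials of the actions of a Liouville torus over $f\in B$ span the \emph{period lattice} in
$T_f^*B$. We will see that all tori over $f$ give the same lattice. The \emph{monodromy group} of
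a component of $B_E$ is the holonomy group of this bundle of lattices.

Call the child $c=c_j$ of a node \emph{inner} if $2\le j\le k'$. So a child of a root is inner
unless it is the first, and a child of another node is inner unless it is the first or the last.
For inner $c=c_j$, and for a set $S$ of inner vertices, put
\[
 \delta_c=\epsilon\,(e_j-e_{j-1}),\qquad \delta(S)=\sum_{c\in S}\delta_c .
\]
For a set $\sigma$ of inner axes, let $B_{E,\sigma}$ be the part of $B_E$ where $\sigma$ is
exactly the set of inner axes with $f_c<0$.

\begin{theorem}\label{thm:cl}
For every forest and every $E>0$ the following hold.
\begin{itemize}
\item[(a)] The connected components of $B_E$ are the sets $B_{E,\sigma}$ with $\delta(\sigma)<2E$.
\item[(b)] Consider a torus with one circle factor for each inner plane. The component
$B_{E,\sigma}$ is homotopy equivalent to the union of the coordinate subtori $T^S$, where $S$ runs
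over the sets of inner planes with $\delta(\sigma)+\delta(S)<2E$.
\item[(c)] The monodromy group of $B_{E,\sigma}$ is free abelian. A basis is given by the maps
$T_c$ of Eq.~\eqref{eq:T}, where $c$ runs over the inner planes with
$\delta(\sigma)+\delta_c<2E$.
\end{itemize}
\end{theorem}

The proof occupies the next four subsections. The idea is to use the turning points as
coordinates on $B$, since in these coordinates all constraints are linear.

\subsection{Regular values}

Let $C_v=1$ for a root and $C_v=\Lambda_v$ for any other node. If some $C_v$ vanishes then
$\Lambda_v$ is at its minimum, so the value is critical. Otherwise $R=\Pi^2W$ is a polynomial of
degree $2k'$ with leading coefficient $-C_v$, and
\begin{equation}\label{eq:Re}
 R(e_c)=-\Lambda_c\,\Pi'(e_c)^2 .
\end{equation}

\begin{lemma}\label{lem:reg}
A point $f\in\R^N$ with all $C_v>0$ is in the image of $F$ if and only if, for every node,
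\begin{equation}\label{eq:R}
 R(\lambda)=-C_v\prod_{j=1}^{k'}(\lambda-z_j^-)(\lambda-z_j^+),\qquad
 e_j\le z_j^-\le z_j^+\le e_{j+1}.
\end{equation}
Such an $f$ is a regular value if and only if every $R_v$ has only simple zeros.
\end{lemma}

\begin{proof}
\emph{The image.} Form $M$ from arbitrary positive definite matrices $G_c$ such that all
$M_{12}(u_j)\ne0$. Then $R$ is positive at the $u_j$, and negative at the $e_c$ and near $\infty$.
This gives \eqref{eq:R}. Such matrices are dense among positive semidefinite ones, so
\eqref{eq:R} is necessary.

Conversely, assume \eqref{eq:R}. We construct diagonal matrices $G_c$, working down from the
roots. At a root put $g_\pm=-1$. At any other node $G_v=\operatorname{diag}(g_-,g_+)$ has already
been constructed, with $g_\pm>0$ and $g_-g_+=\Lambda_v$. Set
\begin{equation}\label{eq:diag}
 \Pi(\lambda)M(\lambda)=\operatorname{diag}\Big(g_-\prod_j(\lambda-z_j^-),\
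 g_+\prod_j(\lambda-z_j^+)\Big).
\end{equation}
Then $-\det M=W$. By interlacing the residues $G_c$ of $M$ have non-negative entries. They have
determinant $\Lambda_c$, and their sum is $G_v$ if $v$ is not a root. At a leaf with
$G_c=\operatorname{diag}(g_-,g_+)$ take $x_c=\sqrt{g_-}$, $p_c=\sqrt{g_+}$ for an axis, and
$x_c=(\sqrt{g_-},0)$, $p_c=(0,\pm\sqrt{g_+})$ with the sign of $\ell_c$ for a plane. This is a
point of $F^{-1}(f)$.

\emph{Multiple zeros.} By the ordering in \eqref{eq:R}, a multiple zero $z$ of $R$ is a zero of
both entries of \eqref{eq:diag}. If $z$ is none of the $e_c$, then $M(z)=0$, and the function
$W(z)$ on phase space is critical at the point just constructed. If $z=e_c$, then $X_c=0$, and
$f_c$ is critical there by \eqref{eq:W2}. As functions on $\R^N$, however, $W(z)$ and $f_c$ have
non-zero differential. This is clear for a root, and otherwise it follows from
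$\partial W/\partial\Lambda_v=-1/((\lambda-e_1)(\lambda-e_k))$. So $f$ is a critical value.

\emph{Simple zeros.} Suppose all zeros are simple, and take any point of $F^{-1}(f)$. Write
$M=X_v^T(\lambda-D)^{-1}X_v-\epsilon\,\mathrm{Id}$, where $D$ is diagonal with entries $e_c$. Let
$z$ be a zero of $R$ other than the $e_c$. Then $M(z)$ has rank one, with kernel spanned by some
$\nu\in\R^2$, and its adjugate is $\tau\nu\nu^T$ with $\tau\ne0$. The gradient of $W(z)$, for fixed
$z$ and written as an $N\times2$ matrix, is
\[
 -2\tau\,w\nu^T,\qquad w=(z-D)^{-1}X_v\nu\in\R^{d_v}\subset\R^N .
\]
Here $w\ne0$, because $W'(z)=\tau|w|^2$. Next let $c$ be a plane with $\ell_c=0$. The zero $e_c$
of $R$ is simple, so $f_c\ne0$ and $X_c$ has rank one. The gradient of $\ell_c$ is the cofactor
matrix of $X_c$, which has the form $w\nu^T\ne0$ with $X_c^Tw=0$.

We now have one vector $w$ for each zero of each $R_v$, except for the zeros $e_c$ that belong to
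axes. By \eqref{eq:count} these are $N$ vectors. They are mutually orthogonal. Indeed, for two
zeros $z,\tilde z$ of the same $W$,
\[
 (z-\tilde z)\,w\cdot\tilde w=\nu^T\big(M(\tilde z)-M(z)\big)\tilde\nu=0 .
\]
A vector $w$ that belongs to a plane or a non-root node $c$ satisfies $X_c^Tw=0$; for a node this
is the equation $M(z)\nu=0$. A vector that belongs to an ancestor of $c$ has its component in
$\R^{d_c}$ in the column space of $X_c$, and so is orthogonal to $w$. In the remaining cases the
supports are disjoint. Hence $N$ functions of $F$ have independent gradients, and $f$ is regular.
\end{proof}

\subsection{Topology of the set of regular values}
\label{sec:top}

We call $[z_j^-,z_j^+]$ the $j$th \emph{band} of the node. It is the range of $u_j$. The child
$c_j$ is \emph{attached} to the band on its left if $z_{j-1}^+=e_j$, and to the band on its right
if $z_j^-=e_j$. The inner children are those with a band on each side. At a regular value the
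bands are disjoint and have positive length. By \eqref{eq:Re}, an axis is attached to exactly one
band and a node to none. A plane is attached to one band if $\ell_c=0$ and to none otherwise.
Since $W>0$ inside the bands, an axis is attached to the left exactly when $f_c<0$.

Conversely, take any system of disjoint bands of positive length as in \eqref{eq:R}, with every
axis and no node attached. Equations \eqref{eq:Re} and \eqref{eq:R} determine all $W_v$, from the
roots down. By Lemma~\ref{lem:reg} we get a regular value, unique up to the signs of the $\ell_c$.
Expanding $W$ at infinity gives its energy,
\begin{equation}\label{eq:E}
 2E=\sum_{\text{roots}}\ \sum_{j=1}^k\big[(z_j^--e_j)+(z_j^+-e_j)\big].
\end{equation}

\begin{lemma}\label{lem:att}
Assign one adjacent band to each axis and at most one to each plane. Let $S$ be the set of inner
leaves assigned to the left. There is a point of $B_E$ with exactly these attachments if and only
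if $\delta(S)<2E$.
\end{lemma}

\begin{proof}
All terms in \eqref{eq:E} are non-negative, and $z_k^+-e_k>0$. A child $c=c_j\in S$ of a root
contributes $z_{j-1}^+-e_{j-1}=\delta_c$. So $2E>\delta(S)$ is necessary. If we place the
unattached edges $z_j^\pm$ of the roots just to the right of $e_j$, then $2E$ is as close to
$\delta(S)$ as we like. Increasing one $z_k^+$ gives all larger values. The bands of the other
nodes do not enter \eqref{eq:E}.
\end{proof}

The sets $B_{E,\sigma}$ are open in $B_E$ and partition it. By Lemma~\ref{lem:att},
$B_{E,\sigma}$ is non-empty exactly when $\delta(\sigma)<2E$. Fix such a $\sigma$, and let $P$ be
the set of all systems of band edges that occur in $B_{E,\sigma}$. It is defined by linear
equations and by strict and weak linear inequalities, so it is convex. Call the subset of $P$ on
which a given plane is attached to a given band a \emph{face}. Faces are convex and closed in $P$.
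Zeros and coefficients of polynomials depend continuously on each other. Therefore $B_{E,\sigma}$
is homeomorphic to the space obtained from $P\times\{\pm1\}^{\text{planes}}$ by identifying the
two signs of $c$ over the faces that belong to $c$. This is the gluing familiar from reflection
groups \cite{Davis}.

We compare $P$ with the convex set
\[
 Q=\Big\{y\in[0,1]^{\text{planes}}:\ \sum_{c\ \text{inner}}\delta_cy_c<2E-\delta(\sigma)\Big\}.
\]
For an inner plane, let $y_c=1$ correspond to attachment to the left and $y_c=0$ to attachment to
the right. For any other plane, let $y_c=0$ correspond to its only face. By Lemma~\ref{lem:att}, a
family of faces has a common point in $P$ if and only if the corresponding family has one in $Q$.

For each point of $P$, choose a neighbourhood that meets only the faces through that point, and
choose a point of $Q$ in all the corresponding faces. Averaging these points with a partition of
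unity gives a continuous map $P\to Q$ that sends each face into its counterpart. In the same way
we get a map $Q\to P$. Both compositions are joined to the identity by straight-line homotopies,
which preserve the faces. So the spaces glued from $P$ and from $Q$ are homotopy equivalent.

In the space glued from $Q$, a plane that is not inner contributes an interval as a factor, which
we discard. Now go through the sets $S$ of inner planes with $\delta(\sigma)+\delta(S)\ge2E$, in
order of decreasing size. The vertex $(1,\dots,1)$ of the cube $[0,1]^S\times\{0\}$ is not in $Q$.
Push the part of $Q$ in this cube radially away from that vertex, until some $y_c$ with $c\in S$
vanishes. This increases no coordinate and preserves the conditions $y_c=0$ and $y_c=1$. What
remains at the end is the union of the cubes with $\delta(\sigma)+\delta(S)<2E$. Gluing turns
these cubes into the tori $T^S$. This proves (b). The union of the tori is connected, so (a)
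follows.

\subsection{Tori and actions}

For each band define
\begin{equation}\label{eq:I}
 I_j=\frac1{2\pi}\int_{z_j^-}^{z_j^+}\sqrt{W(\lambda)}\,\ud\lambda,\qquad
 \kappa_j=\begin{cases}2&\text{if an axis is attached to the band,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The $\kappa_j$ are constant on $B_{E,\sigma}$. Let $\Gamma$ be the group generated by the
reflections $X_c\mapsto-X_c$ of the axes. It preserves $F$.

\begin{lemma}\label{lem:tori}
Let $f\in B$ have all $\ell_c\ne0$. Then $\Gamma$ permutes the tori of $F^{-1}(f)$ transitively.
On each of them the $\kappa_{v,j}I_{v,j}$ and the $\ell_c$ are the actions of a basis of cycles.
\end{lemma}

\begin{proof}
Put $\eta_j=\Pi(u_j)M_{12}(u_j)$. By \eqref{eq:pdx}, the point $(u_j,\eta_j)$ lies on the smooth
oval $O_j$ of the curve $\eta^2=R(u)$ over the $j$th band. Together with the angles $\varphi_c$
this defines a continuous map from $F^{-1}(f)$ to the $N$-torus
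$\mathcal T=\prod_{v,j}O_{v,j}\times\prod_{\text{planes}}S^1$.

We invert it from the roots down by the Jacobi--Mumford construction \cite{Mumford}. The matrix
polynomial $\tilde M=\Pi M$ has degree $k'$ and a known leading coefficient, $-\mathrm{Id}$ or
$G_v$. So the zeros $u_j$ determine $\tilde M_{11}$, the values $\eta_j$ at the distinct points
$u_j$ determine $\tilde M_{12}$, and $\tilde M_{22}=(\tilde M_{12}^2-R)/\tilde M_{11}$. For every
point of $\mathcal T$ the last expression is a polynomial with the required leading coefficient.
The residues $G_c$ have determinant $\Lambda_c\ge0$. By \eqref{eq:u} their first entry is positive
unless some $u_j=e_c$. Hence they are positive semidefinite, in the exceptional case by
continuity. For a plane, $G_c$, $\ell_c$ and $\varphi_c$ determine $X_c$. For an axis, $f_c\ne0$
implies $G_c\ne0$, and $G_c$ determines $X_c\ne0$ up to sign. So $\Gamma$ acts freely on the
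compact fibre with quotient $\mathcal T$, and the map is a covering.

Go once around $O_j$, starting where no $x_c$ vanishes and keeping the other factors of
$\mathcal T$ fixed. By \eqref{eq:u}, the coordinate $x_c$ of an axis vanishes on the way only if
$c$ is attached to this band, and then exactly once. At that moment $p_c\neq0$, and
$\Pi'(e_c)x_cp_c=\tilde M_{12}(e_c)=\eta_j+O(\eta_j^2)$ changes sign. So $x_c$ changes sign. The
deck transformation of $O_j$ is therefore the product of the reflections of the axes attached to
the band. That of a circle $\varphi_c$ is trivial. Different bands involve disjoint sets of axes.
Hence the kernel of $\pi_1(\mathcal T)\to\Gamma$ has a basis consisting of the cycles
$\kappa_jO_j$ and the circles $\varphi_c$. Their actions follow from \eqref{eq:pdx}.
\end{proof}

Since $F$ is locally trivial over $B$, the group $\Gamma$ is also transitive on the tori when some
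$\ell_c=0$. So the period lattice depends only on $f$.

\subsection{The monodromy group}
\label{sec:mon}

It remains to continue the actions through $\ell_c=0$, as was done for three-dimensional
ellipsoids in \cite{DDB,DaD}. For $f\in B$ let $\Omega$ be the branch of $\sqrt{-W}$ on the
complement of the bands that behaves at infinity like $-1$ for a root, and like
$\sqrt{\Lambda_v}/\lambda$ otherwise. Counting signs in \eqref{eq:R} shows that its residue at an
unattached $e_c$ is $+\sqrt{\Lambda_c}$, and that its boundary value from above on each band is
$-\ui\sqrt W$. Hence
\begin{equation}\label{eq:Om}
 \Omega(\lambda)=-\epsilon+\sum_c\frac{\sqrt{\Lambda_c}}{\lambda-e_c}
 +\frac1\pi\sum_j\int_{z_j^-}^{z_j^+}\frac{\sqrt{W(t)}}{\lambda-t}\,\ud t .
\end{equation}
The coefficient of $1/\lambda$ at infinity gives the sum rule
\begin{equation}\label{eq:sum}
 \sum_c\sqrt{\Lambda_c}+2\sum_jI_j=
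 \begin{cases}\sum_{i\in v}A_i&\text{for a root,}\\ \sqrt{\Lambda_v}&\text{otherwise.}\end{cases}
\end{equation}
Fix $f^0\in B$. Let $\mathcal C_j$ be a contour closely encircling the $j$th band of $f^0$. The
only $e_c$ inside it are those attached to that band at $f^0$. For $f$ near $f^0$,
\begin{equation}\label{eq:cont}
 \frac1{2\pi\ui}\oint_{\mathcal C_j}\Omega\,\ud\lambda
 =2I_j+\sum_{\text{planes $c$ inside }\mathcal C_j}|\ell_c| ,
\end{equation}
and the left hand side is analytic in $f$.

Assign to each plane the band on its right, or the band on its left if there is none on the right.
With $\ell^-=\max(-\ell,0)=\frac12(|\ell|-\ell)$ put
\begin{equation}\label{eq:J}
 J_j=I_j+\sum_{\text{planes $c$ assigned to band $j$}}\ell_c^- .
\end{equation}
The \emph{cut} of an inner plane is the part of $B$ where it is attached to the left. It is open
and closed in $B\cap\{\ell_c=0\}$. By \eqref{eq:cont}, all $J_j$ are analytic off the cuts. Near a
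point on the cut of $c=c_j$ we get analytic functions after replacing $J_{j-1}$ by
$J_{j-1}+\ell_c^-$ and $J_j$ by $J_j-\ell_c^-$. Where several cuts meet we make all these
replacements. In each case the differentials of the functions $(\kappa J,\ell)$ are a basis of the
period lattice where all $\ell_c\neq0$, by Lemma~\ref{lem:tori}. By continuity they are a basis
also where some $\ell_c=0$. We have thus found action charts covering $B$.

Continuation across the cut of $c=c_j$, from $\ell_c>0$ to $\ell_c<0$, is the map
\begin{equation}\label{eq:T}
 T_c:\qquad J_{j-1}\mapsto J_{j-1}-\ell_c,\qquad J_j\mapsto J_j+\ell_c,
\end{equation}
which fixes all other actions. The maps $T_c-\mathrm{Id}$ are linearly independent, and the
product of any two of them is zero. So the $T_c$ are a basis of a free abelian group. A loop in
general position in $B_{E,\sigma}$ has holonomy $\prod_cT_c^{t_c}$, where $t_c$ is its signed
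number of crossings of the cut of $c$.

If $\delta(\sigma)+\delta_c\ge2E$, this cut misses $B_{E,\sigma}$ by Lemma~\ref{lem:att}, and
$t_c=0$. If $\delta(\sigma)+\delta_c<2E$, the lemma gives two points of $P$ at which $c$ is
attached to the left and to the right, respectively, and no other plane is attached. Follow the
segment between them with $\ell_c<0$ and return with $\ell_c>0$, keeping the other signs fixed.
This loop has holonomy $T_c^{\pm1}$. This proves (c) and completes the proof of
Theorem~\ref{thm:cl}.

\subsection{Special cases}

Taking $\sigma=\emptyset$ shows that there is monodromy at energy $E$ exactly when $\delta_c<2E$
for some inner plane. Otherwise every $B_{E,\sigma}$ is contractible, and by \cite{D80} there are
global action-angle variables over a neighbourhood of it. In general, by (b),
$\pi_1(B_{E,\sigma})$ has one generator for each plane in (c), and the only relations say that $c$
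and $c'$ commute when $\delta(\sigma)+\delta_c+\delta_{c'}<2E$.

For $N=3$ the forests give Cartesian, circular cylindrical, elliptic cylindrical, spherical,
conical, ellipsoidal, oblate and prolate coordinates. Only the last have an inner plane, so they
are the only ones with monodromy. Their tree is a root with children (axis, plane) and
$e_2-e_1=a^2$. The integral $G$ of \cite{CDEW} is $\ell^2-a^2f_{c_2}$, and we recover the
threshold $2E>a^2$. Here $\kappa_1=2$, $\kappa_2=1$ and $H=2J_1+2J_2+\ell$. In the basis
$(H,\ell,J_2)$ the monodromy is $J_2\mapsto J_2+\ell$, as expected for a singly pinched torus.

From $N=4$ on there are systems with monodromy at \emph{every} energy. An example is a root whose
only child is a node with children (axis, plane, axis).

For $N=5$ take a root with children (axis, plane, plane), and call the two weights
$\delta\le\delta'$. The set $B_E$ is contractible for $2E\le\delta$. It has the homotopy type of a
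circle for $\delta<2E\le\delta'$, of a figure eight for $\delta'<2E\le\delta+\delta'$, and of a
2-torus beyond. The monodromy groups are $0$, $\Z$, $\Z^2$ and $\Z^2$.

In any forest, passing repeatedly to the first child leads to a leaf that is not inner. So the
rank is at most $\lfloor(N-1)/2\rfloor$. This rank is attained at large $E$ by a root whose
children are one or two axes followed by planes.

\section{Quantum monodromy}
\label{sec:qu}

We substitute $p=-\ui\hbar\nabla$ in $A_i$ and $L_{ij}$, and define $\hat W$, $\hat f_c$,
$\hat\Lambda_c$, $\hat\ell_c$ and $\hat F$ by their expressions in terms of $A_i$ and $L_{ij}$.
These operators preserve the finite-dimensional eigenspaces of $\hat H$. We first label the joint
eigenfunctions exactly, and then locate the eigenvalue that belongs to a given label.

\subsection{Stieltjes polynomials}
\label{sec:eig}

The construction in this subsection is classical in substance \cite{Stieltjes,HW}. A \emph{label}
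consists of a parity $n_c\in\{0,1\}$ for each axis, an integer $m_c$ for each plane, and integers
$q_1,\dots,q_{k'}\ge0$ for each node. For an axis put $Y_c=x_c^{n_c}$. For a plane put
$n_c=|m_c|$ and $Y_c=|x_c|^{n_c}e^{\ui m_c\varphi_c}$. We proceed upwards. At a node put
$n_v=\sum_cn_c+2\sum_jq_j$ and $\gamma_c=n_c+d_c/2>0$. Following Stieltjes, place $q_j$ points
$\lambda_r$ in each interval $(e_j,e_{j+1})$ so as to maximize
\[
 \prod_{r<r'}(\lambda_r-\lambda_{r'})^2\ \prod_re^{-\epsilon\lambda_r/\hbar}
 \prod_c|\lambda_r-e_c|^{\gamma_c}.
\]
This function tends to zero at the boundary and at infinity, so the maximum exists. Let
\[
 \psi(\lambda)=e^{-\epsilon\lambda/2\hbar}\prod_r(\lambda-\lambda_r)\prod_c|\lambda-e_c|^{n_c/2},
 \qquad \beta(\lambda)=\sum_c\frac{d_c}{2(\lambda-e_c)},
\]
and define a rational function $W^\hbar$ by
\begin{equation}\label{eq:ode}
 4\hbar^2(\psi''+\beta\psi')+W^\hbar\psi=0 .
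\end{equation}
The critical point equations say that $\psi''+\beta\psi'$ vanishes at each $\lambda_r$. So
$W^\hbar$ has poles only at the $e_c$. The behaviour of $\psi$ at $e_c$ and at $\infty$ shows that
$W^\hbar$ has the form \eqref{eq:W} with $\Lambda_c=\hbar^2n_c(n_c+d_c-2)$. If $\epsilon=0$, it
also shows that $\lambda^2W^\hbar\to-\hbar^2n_v(n_v+d_v-2)$.

Now set
\[
 Y_v=e^{-\epsilon|x_v|^2/2\hbar}\prod_rM_{11}(\lambda_r)\prod_cY_c .
\]
By \eqref{eq:u}, $Y_v$ depends on $u_j$ only through a factor $\psi(u_j)$. We claim that
$\hat W(\lambda)Y_v=W^\hbar(\lambda)Y_v$. With $\mathcal D=\sum_is_ix_i\partial_i$ and
$\mathcal D'=\partial_\lambda\mathcal D$, expanding the squares in \eqref{eq:W2} gives
\[
 \hat W(\lambda)=M_{11}(\lambda)\Big(\hbar^2\sum_is_i\partial_i^2+\epsilon\Big)
 -\hbar^2\big(\mathcal D^2+2\mathcal D'+2\beta\mathcal D\big).
\]
Apply this to $Y_v$ and then put $\lambda=u_j$. The first term vanishes. By \eqref{eq:u},
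$\mathcal D$ becomes $2\partial_{u_j}$, and hence $\mathcal D^2+2\mathcal D'$ becomes
$4\partial_{u_j}^2$. So by \eqref{eq:ode}, at a generic point $x$ the rational function
$(\hat W-W^\hbar)Y_v$ of $\lambda$ has the $k'$ zeros $u_j$. By induction its poles are simple, and
it is $O(\lambda^{\epsilon-2})$ at infinity. Its numerator therefore has degree less than $k'$ and
vanishes. This proves the claim. For $\epsilon=0$ it also gives the eigenvalue of $\hat\Lambda_v$
needed in the next step of the induction.

The operators that belong to a non-root vertex $c$, or to vertices below it, commute with
functions of $|x_c|^2$. So $\Psi=\prod_{\text{roots}}Y_v$ is a joint eigenfunction of $\hat F$. It
is a Gaussian times a polynomial of degree $n=\sum_{\text{roots}}n_v$, and its energy is
$\hbar(n+N/2)$.

The joint eigenvalue and the parities determine the $m_c$, all exponents $n_c$ and all equations
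\eqref{eq:ode}. They then determine each $\psi$, because the second exponent at $e_c$ is
$n_c/2+1-\gamma_c$, and $1-\gamma_c$ is not a positive integer. So they determine the label, and
different labels give linearly independent functions. With $n_a$ axes and $n_p$ planes, the labels
are counted according to $n$ by the series
\[
 (1+t)^{n_a}\Big(\frac{1+t}{1-t}\Big)^{n_p}(1-t^2)^{-n_a-n_p}=(1-t)^{-N}.
\]
Its coefficients are the degeneracies of $\hat H$. Hence the functions $\Psi$ form a basis, and the
components of $\hat F$ commute.

\subsection{The joint spectrum near regular values}

\begin{theorem}\label{thm:qu}
Let $B'\subset B$ be compact. As $\hbar\to0$, every joint eigenvalue $f\in B'$ and its label
satisfy, uniformly,
\begin{equation}\label{eq:BS}
 \ell_c=\hbar m_c,\qquad
 2I_j(f)=\hbar\Big(2q_j+1+\sum_{\text{\rm axes $c$ attached to band $j$}}
 \big(n_c-\tfrac12\big)\Big)+O(\hbar^2)
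\end{equation}
for all planes and all bands. Conversely, if $f\in B'$ and a label satisfy \eqref{eq:BS} without
the error term, then the joint eigenvalue with that label is $f+O(\hbar^2)$.
\end{theorem}

\begin{proof}
We use the Riccati equation for the Cauchy transform of the zeros, a standard tool for Stieltjes
polynomials; see \cite{MS,MR} for their limiting zero distribution. By \eqref{eq:ode},
\begin{equation}\label{eq:ric}
 \Phi=2\hbar\frac{\psi'}\psi+\hbar\beta
 =-\epsilon+\sum_c\frac{\hbar\gamma_c}{\lambda-e_c}+\sum_r\frac{2\hbar}{\lambda-\lambda_r}
 \quad\text{satisfies}\quad
 \Phi^2+2\hbar\Phi'=-W^\hbar+\hbar^2(2\beta'+\beta^2).
\end{equation}
Thus $\Phi+\epsilon$ is the Cauchy transform of a positive measure $\mu^\hbar$ on $\R$. Its mass
$\hbar(n_v+d_v/2)$ is at most the energy.

For the first statement it suffices to treat eigenvalues $f$ near a fixed $f^0\in B$. Then
$W^\hbar$ is the function $W$ of the value $f$. Every $\lambda_r$ lies in a band. Otherwise
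$W\le0$ between $\lambda_r$ and one end of its interval $(e_j,e_{j+1})$. Multiply \eqref{eq:ode}
by $\rho\psi$, where $\rho=\prod_c|\lambda-e_c|^{d_c/2}$, and integrate over this range. The
boundary term $\rho\psi\psi'$ vanishes at $\lambda_r$, at every $e_c$, and at $\infty$ for a root.
We would get $\int\rho\,(4\hbar^2\psi'^2-W\psi^2)\,\ud\lambda=0$, which is impossible.

So $\Phi$ and $\Phi'$ are uniformly bounded on a thin annulus around $\mathcal C_j$, where $\Omega$
is bounded away from zero. By \eqref{eq:ric}, $\Phi=\pm\Omega+O(\hbar)$ there, with a constant
sign. The sign is $+$, since by \eqref{eq:Om} and \eqref{eq:ric} both functions have negative
imaginary part in the upper half plane. Cauchy's estimate gives $\Phi'=\Omega'+O(\hbar)$ on
$\mathcal C_j$, and then \eqref{eq:ric} gives
\[
 \Phi=\Omega-\hbar\,\Omega'/\Omega+O(\hbar^2).
\]
Inside $\mathcal C_j$ there are $q_j$ of the $\lambda_r$, two zeros of $R$, and some number $b$ of
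the $e_c$. Integrating, and using \eqref{eq:cont} and $\Omega^2=-R/\Pi^2$, we find
\[
 2\hbar q_j+\sum_{c\text{ inside}}\hbar\gamma_c
 =2I_j+\sum_{\text{planes inside}}|\ell_c|-\hbar(1-b)+O(\hbar^2).
\]
For a plane $\hbar\gamma_c=|\ell_c|+\hbar$, and for an axis $\gamma_c=n_c+\frac12$. This proves
\eqref{eq:BS}.

For the converse, take a sequence $\hbar\to0$ of labels whose exact solutions converge to some
$f^0\in B'$, with functions $W^0$. It suffices to show that the joint eigenvalues converge to
$f^0$. The first statement then applies to them, and the estimate follows because the actions of
Sec.~\ref{sec:mon} are smooth local coordinates. We have $\hbar q_j\to I_j(f^0)$. By
\eqref{eq:sum}, applied upwards from the leaves, $\hbar\gamma_c\to\sqrt{\Lambda_c(f^0)}$ for every
vertex other than a root, and the energy stays bounded.

Fix a node, and pass to a subsequence along which $\mu^\hbar$ converges vaguely to a measure
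$\mu$. Off the real axis $\Phi$ converges to $\Phi^\infty=-\epsilon+\int\ud\mu(t)/(\lambda-t)$. By
\eqref{eq:ric}, $W^\hbar$ converges to $W^\infty=-(\Phi^\infty)^2$. This function has the form
\eqref{eq:W} with the same $\Lambda_c$ as $W^0$, and $W^\infty-W^0=O(\lambda^{\epsilon-2})$.

No mass escapes to infinity. For a root this holds because the mass is $\frac12\sum_cf_c$ both
before and in the limit, and otherwise the supports lie in $[e_1,e_k]$. The double poles of
$W^\infty$ show that $\mu(\{e_c\})=\sqrt{\Lambda_c(f^0)}=\lim\hbar\gamma_c$. So the $\lambda_r$
leave no mass at the $e_c$. Elsewhere $\mu$ has density $\pi^{-1}\sqrt{\max(W^\infty,0)}$, by
Stieltjes inversion. Therefore
\[
 \int_{e_j}^{e_{j+1}}\!\sqrt{\max(W^\infty,0)}\,\ud\lambda=\lim2\pi\hbar q_j
 =\int_{e_j}^{e_{j+1}}\!\sqrt{\max(W^0,0)}\,\ud\lambda>0,\qquad j=1,\dots,k'.
\]
Hence $W^\infty-W^0$ has a zero in each of these $k'$ open intervals. Its numerator has degree less
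than $k'$, so $W^\infty=W^0$. This holds at every node, and $\hbar m_c\to\ell_c(f^0)$. So the joint
eigenvalues converge to $f^0$.
\end{proof}

The main term of \eqref{eq:BS} gives $\kappa_jI_j/\hbar$ the value
\[
 q_j+\tfrac12,\qquad 2q_j+n_c+\tfrac12,\qquad 2q_j+n_c+n_{c'}
\]
for a band with no axis, one axis or two axes attached, respectively. The first two expressions
take each positive value in $\Z+\frac12$ once, and the third takes each positive integer value
twice. Moreover $J_j-I_j\in\hbar\Z$. So each action chart of Sec.~\ref{sec:mon} maps the joint
spectrum locally onto a translate of $\hbar\Z^N$, up to $O(\hbar^2)$. Each lattice point carries
$2^s$ states, where $s$ is the number of bands with two axes attached.

Quantum monodromy is the holonomy of the linear parts of the transition maps between such charts
\cite{VN99}. These are the maps $T_c$. Thus \emph{the quantum monodromy group along
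$B_{E,\sigma}$ is the group of Theorem~\ref{thm:cl}(c)}. In particular, the local lattice
labellings along $B_E$ can be made consistent if and only if $2E\le\delta_c$ for every inner plane.

\section{Discussion}
\label{sec:dis}

Reduction by the flow of $H$ gives an integrable system on $\mathbb CP^{N-1}$. Its period lattice
is the quotient of ours by $\ud H$. The $\ud\ell_c$ remain independent modulo $\ud H$, so
Theorem~\ref{thm:cl} also gives the monodromy of these compact systems, which generalize the
system on $\mathbb CP^2$ in \cite{CDEW}.

The orthogonal separations of the geodesic flow on $S^{N-1}$, $N\ge3$, correspond to single trees
whose top node $v$ has $\epsilon=0$ \cite{KM}. An energy level is given by fixing
$G_v=\operatorname{diag}(1,\Lambda_v)$. The proof of Lemma~\ref{lem:reg} now produces $N-2$
gradients. They are tangent to this level, because $X_v^Tw=0$. The remaining arguments of
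Sec.~\ref{sec:bif} apply with the constraint \eqref{eq:E} omitted. So Theorem~\ref{thm:cl} holds on
the sphere with all $\delta_c=0$: every component is homotopy equivalent to $T^m$ and has
monodromy group $\Z^m$, where $m$ is the number of inner planes. On $S^3$ only prolate coordinates
have $m>0$, in agreement with \cite{NDD,DD}.

We have not considered commuting sets that do not come from an orthogonal separation. Nor does
Theorem~\ref{thm:qu} describe the spectrum in shrinking neighbourhoods of critical values, although
the exact labelling of Sec.~\ref{sec:eig} remains valid there.

\end{document}
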